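\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\hw}{\mathrm{hw}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\C}{\mathcal{C}}
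\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Duality for dynamical quantum groups at roots of $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

{\bf 1.} Dynamical quantum groups go back to the work of Felder \cite{Fe}.
In 2000, Etingof and Nikshych \cite{EN} developed a finite dimensional version of the theory. Adapting constructions of \cite{Xu} and \cite{EV}, they attached to a dynamical twist $J$ of a Hopf algebra $U$ two weak Hopf algebras, $H_J$ and $D_J=H_J^{*op}$. The first has the same tensor category of representations as $U$, while the second is harder to understand. If $U$ is quasitriangular, the twisted $R$-matrix gives a homomorphism $\rho:D_J\to H_J$.

For the small quantum group $U_q(\g)$, with $q$ of order $\ell$, they solved the equation of \cite{ABRR}, \cite{ESS} and obtained a family of twists for each generalized Belavin-Drinfeld triple $(\Gamma_1,\Gamma_2,T)$. Their main theorem \cite[Theorems 5.3.2 and 5.4.1]{EN} says that $\rho$ is an isomorphism if $T$ is an automorphism of the Dynkin diagram. It is proved for simply laced $\g$, generic parameters $\Lambda$, and $\ell$ prime to two lattice indices depending on $T$. This leaves three questions. What is $D_J$ for the other triples? Do any other twists give self-dual weak Hopf algebras? And is self-duality special to $U_q(\g)$?

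It was later understood that a dynamical twist is a module category over $\Rep(U)$, and that $\Rep(D_J)$ is the dual tensor category \cite{O}, \cite{M}, \cite{NP}. In 2017, Negron \cite{N} studied the non-dynamical twists attached to nilpotent triples. He described the image of the $R$-matrix by a quantum parabolic subalgebra, and found the simple modules over the dual Hopf algebra. In the same year, Davydov, Etingof and Nikshych \cite{DEN} showed that the group of autoequivalences of $\Rep(U_q(\g))$ is $\Aut(\g)$ for sufficiently large $\ell$. Recently, Shimizu and Yadav \cite{SY} showed that the exact module categories with the same dual category as the regular one correspond, up to pullback, to the conjugacy classes of this group. Only the semisimple ones give weak Hopf algebras.

{\bf 2.} In this paper we answer the three questions. We replace a triple and its parameters by one object, an endomorphism $\phi$ of a Borel subalgebra, and we realize the twist in a category of twisted Yetter-Drinfeld modules. Here is what we prove.

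1. Let $U$ be a factorizable Hopf algebra with a Borel subalgebra $B$ (Definition~\ref{borel}). For instance, $U$ can be the Drinfeld double of any finite dimensional graded Hopf algebra with semisimple degree zero part. To every graded endomorphism $\phi$ of $B$ which preserves the Cartan part of the $R$-matrix, and for which certain traces do not vanish, we attach weak Hopf algebras $H_\phi$ and $D_\phi=H_\phi^{*op}$. If the Cartan part is an abelian group algebra, they come from a dynamical twist (Section~\ref{S3}).

2. We show that $\Rep(D_\phi)$ is tensor equivalent to $\Rep(U_\phi)$ for an explicit Hopf algebra $U_\phi$, and that $H_\phi$ is self-dual if and only if $\phi$ is invertible (Section~\ref{S4}). In particular, the double of every finite dimensional bosonized Nichols algebra, over any finite group, has the same representation category as a self-dual weak Hopf algebra.

3. For $U=U_q(\g)$, with $\g$ of any type, we obtain twists for all generalized Belavin-Drinfeld triples, with no condition on lattice indices. They extend the twists of \cite{EN} to the largest possible set of parameters. For every triple we determine $\Rep(D_J)$ and the rank of $\rho$ (Theorem~\ref{main-uq}).

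4. We prove the converse for arbitrary dynamical twists of $U_q(\g)$. If $H_J$ is self-dual, then it is isomorphic to one of the weak Hopf algebras attached to a diagram automorphism. The isomorphism classes correspond bijectively to the conjugacy classes of regular semisimple elements of $\Aut(\g)$ (Theorem~\ref{classification}). On the way we remove the assumption that $\ell$ is large from the theorem of \cite{DEN}.

In 3 and 4 we keep the standard assumptions on $\ell$ which make $U_q(\g)$ factorizable; see Section~\ref{S5.1}. At other roots of unity, 1 and 2 apply to the double of the Borel subalgebra, but we do not claim a classification.

Several of our tools are known. Twisted Yetter-Drinfeld modules appear in \cite{PS}, and the use of intertwiners between Verma modules comes from \cite{EV}. The trace criterion of Section~\ref{S3.2} combines the argument behind Radford's trace formula \cite{Ra} with the description of the socle of a Verma module in \cite{PV}; for diagonal braidings it should be compared with the Shapovalov determinant of \cite{HY}. Section~\ref{S5.4} uses the fiber functor of \cite{EK} and a cocycle argument in the spirit of \cite{NT}.

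\section{Weak Hopf algebras and module categories}
\label{S2}

The ground field $k$ is algebraically closed of characteristic zero. Algebras and modules are finite dimensional unless the context says otherwise. We write $\Delta(b)=b_1\ot b_2$ and denote the flip by $P$. Subscripts of an operator, as in $R_{VW}$, name the factors on which it acts.

\subsection{The weak Hopf algebra of a module category}
\label{S2.1}

Let $(U,R)$ be a quasitriangular Hopf algebra and $\C=\Rep(U)$, with braiding $c=PR$. Let $\M$ be an indecomposable semisimple left $\C$-module category with simple objects $M_i$, $i\in I$. For an endofunctor $G$ of $\M$ put $F(G)=\bigoplus_{i,j}\Hom(M_i,GM_j)$.

The endomorphism algebra $H=H_\M$ of the functor $V\mapsto F(V\triangleright -)$ is a weak Hopf algebra with $\Rep(H)=\C$. Put $D=D_\M=H^{*op}$. Then $F$ identifies the tensor category $\C^*$ of module endofunctors of $\M$ with $\Rep(D)$ \cite[Theorem 4.2]{O}, \cite[Section 2]{ES}. The braiding gives a quasitriangular structure $(\mathcal R,\bar{\mathcal R})$ on $H$ and a homomorphism
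$$
\rho:D\to H,\qquad \rho(f)=(\id\ot f)\mathcal R .
$$

There are two tensor functors $\alpha_\pm:\C\to\C^*$. Both send $W$ to $W\triangleright -$, with the module structures given by $c_{W,V}$ and $c_{V,W}^{-1}$ respectively. The functor $\alpha_+$ is the restriction along $\rho$, and $\alpha_-$ is the restriction along the homomorphism defined in the same way by $\bar{\mathcal R}_{21}$. These homomorphisms have the same rank, since $\bar{\mathcal R}=(S\ot\id)\mathcal R$ \cite{NTV}. Hence
\begin{equation}
\label{alpha}
\rho \text{ is bijective}\iff \alpha_+\text{ is an equivalence}\iff \alpha_-\text{ is an equivalence}.
\end{equation}
A tensor functor is surjective if every object of the target is a subquotient of an object in its image. We use two facts from \cite[Sections 6.3, 7.13, 7.16, 8.6]{EGNO}.
\begin{enumerate}
\item[(F1)] $\FP\C^*=\dim U$. If $\mathcal E\to\mathcal E'$ is a surjective tensor functor between finite tensor categories, then $\FP\mathcal E\ge\FP\mathcal E'$, with equality only for an equivalence.
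\item[(F2)] The natural functor $\Z(\C)\to\C^*$ is surjective. If $U$ is factorizable, then $\Z(\C)=\C\boxtimes\C^{rev}$, so every object of $\C^*$ is a subquotient of some $\alpha_+(W)\circ\alpha_-(W')$.
\end{enumerate}

Now let $I$ be the character group of an abelian group of grouplike elements of $U$. A {\em dynamical twist} over this group is a function $J:I\to (U\ot U)^\times$ of zero weight such that $(\eps\ot\id)J=(\id\ot\eps)J=1$ and
$$
(\Delta\ot\id)J(\lambda)\,\bigl(J(\lambda+h^{(3)})\ot 1\bigr)=(\id\ot\Delta)J(\lambda)\,\bigl(1\ot J(\lambda)\bigr),
$$
where $h^{(3)}$ is the weight in the third factor. This is the same as a module category with simple objects $M_\lambda$, $\lambda\in I$, and natural isomorphisms $V[\mu]\to\Hom(M_{\lambda+\mu},V\triangleright M_\lambda)$, $v\mapsto\Phi^v_\lambda$, which are the obvious ones for the unit object. The correspondence is given by
$$
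(\id_V\triangleright\Phi^w_\lambda)\,\Phi^v_{\lambda+\nu}=\Phi_\lambda^{J(\lambda)(v\ot w)},\qquad w\in W[\nu].
$$
In this case $H_\M$ and $D_\M$ are the weak Hopf algebras $H_J$ and $D_J$ of \cite{EN}; see \cite[Appendix A]{NP}.

We call $H$ {\em self-dual} if $H\cong D$. Since $\C$ is braided, an isomorphism of $H$ with any of $H^*$, $H^{*op}$, $H^{*cop}$ gives a tensor equivalence $\Rep(D)\simeq\C$. We will see that in our situation this weakest condition already implies that $\rho$ is bijective.

\subsection{Borel subalgebras}

\begin{definition}
\label{borel}
A {\em Borel subalgebra} of a factorizable Hopf algebra $(U,R)$ is a Hopf subalgebra $B$ with a Hopf algebra grading $B=B_0\oplus\dots\oplus B_d$, $B_d\neq0$, such that $A=B_0$ is semisimple and the following holds, $\pi:B\to A$ being the projection:
\begin{enumerate}
\item[1.] $R\in B\ot U$, the element $R^0=(\pi\ot\id)R$ lies in $A\ot A$, and $(A,R^0)$ is factorizable;
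\item[2.] $\dim U\cdot\dim A=(\dim B)^2$.
\end{enumerate}
A graded Hopf algebra endomorphism $\phi$ of $B$ is {\em admissible} if $(\phi\ot\phi)R^0=R^0$.
\end{definition}

An admissible $\phi$ is bijective on $A$, because the components of $R^0_{21}R^0$ span $A$. For $z\in k$, the endomorphism $\phi_z$ equal to $z^n\phi$ on $B_n$ is again admissible.

\begin{example}
\label{doubles}
Let $B'$ be a Hopf algebra graded by non-negative integers, with $B'_0$ semisimple. In the Drinfeld double $U$ of $B'$, the subalgebra $B=(B'_0)^*B'$ is a Borel subalgebra, and $A$ is the double of $B_0'$.
\end{example}

Let $\fB=\{x\in B\mid x_1\ot\pi(x_2)=x\ot1\}$. Then $B=\fB\ot A=A\ot\fB$ and $\Delta(\fB)\subset B\ot\fB$. The algebra $A$ acts on $\fB$ by $\ad(a)x=a_1xS(a_2)$ and coacts by $x_{(-1)}\ot x_{(0)}=\pi(x_1)\ot x_2$. The space $\fB_d$ is spanned by one element $\zeta$, and the multiplication $\fB_n\times\fB_{d-n}\to\fB_d$ is a perfect pairing \cite[Section 3.2]{AGr}. We write $\int x$ for the coefficient of $\zeta$ in $x\in\fB$, and define a grouplike element $g_0\in A$ by $\zeta_{(-1)}\ot\zeta_{(0)}=g_0\ot\zeta$.

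\section{Weak Hopf algebras arising from endomorphisms}
\label{S3}

In this section and the next, $B\subset U$ is a Borel subalgebra and $\phi$ is admissible.

\subsection{Twisted Yetter-Drinfeld modules}
\label{S3.1}

For graded Hopf endomorphisms $\phi,\phi'$ of $B$, let $\Y(\phi,\phi')$ be the category of $B$-modules $M$ with an element $L\in B\ot\End(M)$ such that
\begin{gather}
(\Delta\ot\id)L=L_{13}L_{23},\qquad(\eps\ot\id)L=1,\label{Y1}\\
L\,\bigl(\phi(b_1)\ot b_2\bigr)=\bigl(\phi'(b_2)\ot b_1\bigr)\,L,\qquad b\in B.\label{Y2}
\end{gather}
Condition (\ref{Y1}) says that $f\mapsto(f\ot\id)L$ is an action of $B^*$. So $\Y(\phi,\phi')$ is the category of modules over an algebra $\K(\phi,\phi')$ generated by $B$ and $B^*$. This is a diagonal crossed product \cite{HN}: multiplication identifies both $B\ot B^*$ and $B^*\ot B$ with it. It is $\mathbb Z$-graded, with $B^*_{-n}=(B_n)^*$ in degree $-n$. We put $L^0=(\pi\ot\id)L$, which describes the action of $A^*=B_0^*$.

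If $M\in\Y(\phi,\phi')$ and $M'\in\Y(\phi',\phi'')$, then $M\ot M'$ with $L=L_{BM'}L_{BM}$ belongs to $\Y(\phi,\phi'')$. In particular $\K(\phi,\phi)$ is a Hopf algebra, the generalized quantum double of \cite{DT}. Every $U$-module with $L=R$ belongs to $\Y(1,1)$, compatibly with tensor products.

We make $\Y(\phi,1)$ a left $\C$-module category by
$$
V\triangleright M=M\ot V,\qquad
\id\ot c_{V,W}:(V\ot W)\triangleright M\to V\triangleright(W\triangleright M).
$$

\subsection{Regular endomorphisms}
\label{S3.2}

\begin{definition}
We say that $\phi$ is {\em regular} if the algebra $\K=\K(\phi,1)$ is semisimple.
\end{definition}

By (\ref{Y2}), the subspaces $\K^0=AA^*$, $BA^*$ and $AB^*$ are subalgebras of $\K$. The $\K^0$-modules form the twisted center of the fusion category $\Rep(A)$, so $\K^0$ is semisimple \cite[Theorem 2.16]{ENO1}. Write $Lm=m_{(1)}\ot m_{(0)}$. Then (\ref{Y2}) becomes
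\begin{equation}
\label{Lb}
L(bm)=b_3\,m_{(1)}\,S^{-1}\phi(b_1)\ot b_2m_{(0)}.
\end{equation}

Let $N$ be a simple $\K^0$-module, on which we let $B^*_{<0}$ act by zero. Define the Verma module $M(N)=\K\ot_{AB^*}N=B\ot_AN$, graded with $N$ in degree $0$. Let $\tau_N\in\End(N)$ be the partial trace over $\fB$ of the operator
$$
x\ot n\mapsto x'_{(0)}\ot S^{-1}(x'_{(-1)})\,n_{(0)},\qquad x'=\ad(n_{(1)})\,\phi S^{-2}(x),
$$
on $\fB\ot N$.

\begin{proposition}
\label{trace}
The module $M(N)$ is simple if and only if $\tau_N\ne0$. The endomorphism $\phi$ is regular if and only if this holds for all $N$, and then the $M(N)$ are all the simple $\K$-modules. In particular, $\phi_z$ is regular for all but finitely many $z$.
\end{proposition}

\begin{proof}
The module $M=M(N)$ is free over $\fB$, so every non-zero submodule meets $M_d=\zeta N$. The bimodule $\K^0\zeta=\zeta\K^0$ is free of rank one on each side. Hence $M_d$ is the twist of $N$ by an automorphism of $\K^0$, which depends only on $\phi|_A$, and $M_d$ is simple over $\K^0$. So every non-zero submodule contains $\K M_d=B^*M_d$. This submodule equals $M$ if and only if its degree zero part $B^*_{-d}M_d$ is non-zero. Thus $M$ is simple if and only if the component
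$$
L^d:M_d\to B_d\ot N
$$
of $L$ is non-zero. In that case $L^d$ is injective, since its kernel is a $\K^0$-submodule.

Let us compute $L^d$. Choose homogeneous bases $y_i$, $u_i$ of $\fB$ with $\int y_iu_j=\delta_{ij}$. For $x\in\fB$ we have $x_2\in\fB$ and $\zeta x=\eps(x)\zeta$, so
$$
\zeta_1\ot\zeta_2x=\Delta(\zeta x_2)\,(S^{-1}(x_1)\ot1)=\zeta_1S^{-1}(x)\ot\zeta_2 .
$$
Applying $\id\ot\int$ with $x=u_j$, we get $\Delta(\zeta)=\sum_ig_0S^{-1}(u_i)\ot y_i$. Now (\ref{Lb}) gives
\begin{align*}
L^d(\zeta n)&=\sum_i y_{i(0)}\,n_{(1)}\,\phi S^{-2}(u_i)\,\phi(g_0)^{-1}\ot y_{i(-1)}n_{(0)}\\
&=\zeta\, n_{(2)}\,\phi(g_0)^{-1}\ot\sum_i\Bigl(\int y_{i(0)}u_i'\Bigr)\,y_{i(-1)}n_{(0)},
\end{align*}
where $u_i'=\ad(n_{(1)})\phi S^{-2}(u_i)$. Since the multiplication of $\fB$ is colinear,
$$
\Bigl(\int y_{(0)}x\Bigr)\,y_{(-1)}=\Bigl(\int yx_{(0)}\Bigr)\,g_0S^{-1}(x_{(-1)}).
$$
Therefore
\begin{equation}
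\label{top}
L^d(\zeta n)=\zeta\,n_{(1)}\,\phi(g_0)^{-1}\ot g_0\,\tau_N(n_{(0)}).
\end{equation}
Applying $\eps$ to the coefficient of $\zeta$, we see that $L^d=0$ if and only if $\tau_N=0$.

If $\K$ is semisimple, then $M(N)$ is simple, because it has only one simple submodule. Conversely, the $M(N)$ are pairwise non-isomorphic, as $M(N)/B_{>0}M(N)=N$, and
$$
\sum_N(\dim M(N))^2=(\dim\fB)^2\dim\K^0=\dim\K .
$$
So if they are all simple, then $\K$ is semisimple and has no other simple modules. Finally, for $\phi_z$ the operator $\tau_N$ is a polynomial in $z$ with constant term $\id_N$.
\end{proof}

Suppose that $A=k\T$ for an abelian group $\T$ with character group $X$. We call this the {\em abelian case}. Then $\K^0$ is generated by $\T$ and the elements $L_\mu=(\mu\ot\id)L^0$, $\mu\in X$, with
\begin{equation}
\label{K0}
L_\mu L_\nu=L_{\mu+\nu},\qquad gL_\mu g^{-1}=\mu(\phi(g)g^{-1})\,L_\mu .
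\end{equation}
Its center is the group algebra of $\T^\phi\times X^\phi$, where the superscript denotes fixed points. Put
$$
\tau(g)=\Tr\bigl(\Ad g\circ\phi\circ S^{-2}\,|_{\fB}\bigr),\qquad R_\nu=(\nu\ot\id)R^0\in\T .
$$

\begin{corollary}
\label{abelian trace}
In the abelian case, let $\nu$ be a weight of $N$, and let $n\in N$ satisfy $Ln=h\ot n$. Then $\tau_N(n)=\tau(R_\nu h)\,n$. The endomorphism $\phi$ is regular if and only if $\tau(g)\ne0$ for all $g\in\T$.
\end{corollary}

\begin{proof}
Let $\fB^g$ be the space of $x$ with $x_{(-1)}\ot x_{(0)}=g\ot x$. Since $\phi(\fB^g)\subset\fB^{\phi(g)}$, only $g\in\T^\phi$ contribute to the traces. Such $g$ is central in $\K^0$ and acts on $N$ by $\nu(g)$. Applying $\nu\pi\ot\id$ to $R\Delta(x)=\Delta^{op}(x)R$ gives $\nu(g)^{-1}x=\Ad(R_\nu)x$ for $x\in\fB^g$. This proves the formula.

By (\ref{top}), and since $L^d$ is zero or injective, $M(N)$ is simple if and only if $\tau(R_\nu h)\neq0$. All elements of $\T$ occur as $R_\nu h$, because for any $g\in\T$ we get another simple $\K^0$-module by replacing $L$ with $(g\ot1)L$.
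\end{proof}

\subsection{The dynamical twist}
\label{S3.3}

Let $\phi$ be regular. We choose an indecomposable summand $\M$ of the module category $\Y(\phi,1)$, and put $H_\phi=H_\M$, $D_\phi=D_\M$. The results of Section~\ref{S4} hold for every choice.

For a $B$-module $M$, let $M^\hw$ be the subspace killed by $B_{>0}$. For $M=M(N)$ we have $M^\hw=M_d$ and $B^*_{<0}M=\bigoplus_{n<d}M_n$. Hence $M\mapsto M^\hw$ is an equivalence $\Y(\phi,1)\to\Rep(\K^0)$, and $M=M^\hw\oplus B^*_{<0}M$ for all $M$. Let $p:M\to M^\hw$ be the projection.

\begin{lemma}
\label{leading}
For $M\in\Y(\phi,1)$ and any $B$-module $V$, the map
$$
p\ot\id:(M\ot V)^\hw\to M^\hw\ot V
$$
is bijective. It is $\K^0$-linear if $V$ is a $U$-module.
\end{lemma}

\begin{proof}
We may take $M=M(N)$. Then $M\ot V\cong B\ot_A(N\ot V)$, so $(M\ot V)^\hw=\zeta(N\ot V)$, and $(p\ot\id)\,\zeta(n\ot v)=\zeta n\ot v$. The second claim holds because $p$ is $\K^0$-linear.
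\end{proof}

\begin{proposition}
\label{twist}
In the abelian case, $\M$ is the module category of a dynamical twist $J_\phi$ over $\T^\phi$. All simple objects of $\M$ have the same dimension.
\end{proposition}

\begin{proof}
By (\ref{K0}), $\K^0$ is a twisted group algebra of an abelian group. So its simple modules have equal dimensions and are determined by their central characters. Regard $R^0$ as a bicharacter $\omega$ on $X$. Tensoring with the one-dimensional module $k_\nu$ multiplies a central character by $\bar\nu=\nu|_{\T^\phi}$ and by $\omega(\cdot,\nu)|_{X^\phi}$. If $\bar\nu$ is trivial, then $\nu=\nu'\circ\phi-\nu'$ for some $\nu'$, and $\omega(\cdot,\nu)$ is trivial on $X^\phi$ because $\phi$ preserves $\omega$.

By Lemma~\ref{leading}, the simple objects of $\M$ correspond to one $X$-orbit of simple $\K^0$-modules. We have just seen that this orbit is indexed by the characters $\lambda$ of $\T^\phi$. Denote the simple objects by $M_\lambda$, put $N_\lambda=M_\lambda^\hw$, and choose isomorphisms
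$$
\theta_{\lambda,\nu}:N_{\lambda+\bar\nu}\to N_\lambda\ot k_\nu,\qquad\theta_{\lambda,0}=\id .
$$
For $v\in V$ of weight $\nu\in X$, Lemma~\ref{leading} gives a unique morphism $\Phi^v_\lambda:M_{\lambda+\bar\nu}\to M_\lambda\ot V$ with
$$
(p\ot\id)\,\Phi^v_\lambda(n)=\theta_{\lambda,\nu}(n)\ot v,\qquad n\in N_{\lambda+\bar\nu}.
$$
These morphisms give the natural isomorphisms required in Section~\ref{S2.1}.
\end{proof}

Since the associativity constraint of $\M$ is the braiding, the element $\Sigma(\lambda)=RJ_\phi(\lambda)$ satisfies
\begin{equation}
\label{fusion}
(\Phi^w_\lambda\ot\id)\,\Phi^v_{\lambda+\bar\nu}=\Phi_\lambda^{P\Sigma(\lambda)(v\ot w)}
\end{equation}
for $w$ of weight $\nu$. By Lemma~\ref{leading}, the restriction of $\Phi^v_\lambda$ to highest vectors makes sense for any $B$-module $V$, and is natural in $V$. It follows that $\Sigma(\lambda)$ and $J_\phi(\lambda)$ lie in $B\ot U$, and that (\ref{fusion}) holds on highest vectors for any $B$-module $V$.

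\section{Duality and self-duality}
\label{S4}

\subsection{The Hopf algebra $U_\phi$}

Let $U_\phi$ be the quotient of $\K(\phi,\phi)$ by the relation
$$
L^0=(\phi\ot\id)R^0,
$$
which expresses $A^*$ through $A$. This relation is preserved by tensor products of modules, so $U_\phi$ is a Hopf algebra. As a vector space it is a quotient of $B^*\ot_{A^*}B$, and $B^*$ is free over $A^*$. Hence
\begin{equation}
\label{dimbound}
\dim U_\phi\le(\dim B)^2/\dim A=\dim U .
\end{equation}

A $U$-module $W$ gives two $U_\phi$-modules:
\begin{itemize}
\item $W^+$, with the original action of $B$ and $L=(\phi\ot\id)R$;
\item $W^-$, with the action of $B$ pulled back along $\phi$ and $L=R$.
\end{itemize}
In both cases (\ref{Y2}) follows from $R\Delta=\Delta^{op}R$. The module $W^+$ is the restriction of $W$ along a Hopf algebra map
$$
\psi:U_\phi\to U,\qquad \psi|_B=\id,\qquad\psi(f)=(f\phi\ot\id)R\quad(f\in B^*).
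$$

\begin{lemma}
\label{image}
$\dim\psi(U_\phi)=\dim U\cdot\dim\phi(B)/\dim B$.
\end{lemma}

\begin{proof}
For $\phi=1$ the map $\psi$ is onto, since the first components of $R_{21}R$ span $U$. By (\ref{dimbound}), $U=U_1=B^*\ot_{A^*}B$. For general $\phi$, the image of $\psi$ is $\phi^t(B^*)\ot_{A^*}B$, where $\phi^t$ is the transpose. Here $\phi^t(B^*)$ is a Hopf subalgebra of $B^*$ of dimension $\dim\phi(B)$ containing $A^*$. So it is free over $A^*$, and it is a direct summand of $B^*$ because $A^*$ is semisimple.
\end{proof}

For $Y\in\Rep(U_\phi)$, the functor $Y\ot-$ is a $\C$-module endofunctor of $\Y(\phi,1)$ with the identity as its module structure.

\begin{lemma}
\label{induction}
The module functors $\alpha_\pm(W)$ and $W^\pm\ot-$ are isomorphic, naturally in $W$.
\end{lemma}

\begin{proof}
Consider the linear isomorphisms
$$
PR_{MW}:M\ot W\to W^+\ot M,\qquad PL_{WM}:W^-\ot M\to M\ot W .
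$$
They are $B$-linear by $R\Delta=\Delta^{op}R$ and by (\ref{Y2}) respectively. Put $R^\phi=(\phi\ot\id)R$. Compatibility with $L$ means that
$$
R_{MW}R_{BW}L_{BM}=L_{BM}R^\phi_{BW}R_{MW},\qquad
L_{WM}L_{BM}R_{BW}=R_{BW}L_{BM}L_{WM}.
$$
The first identity is (\ref{Y2}) for $M$, applied to the first component of $R$, together with $(\Delta\ot\id)R=R_{13}R_{23}$. The second is $\Delta^{op}R=R\Delta$, applied to the first component of $L$, together with (\ref{Y1}).

With our associativity constraint, the module structure $M\ot V\ot W\to M\ot W\ot V$ is $c_{V,W}$ for $\alpha_+(W)$, and $c_{W,V}^{-1}$ for $\alpha_-(W)$. The two isomorphisms respect these structures, because
$$
R_{M\ot V,W}=R_{MW}R_{VW},\qquad L_{W,M\ot V}=R_{WV}L_{WM}.\qedhere
$$
\end{proof}

\subsection{The dual weak Hopf algebra}

\begin{theorem}
\label{duality}
Let $\phi$ be regular. Then $\dim U_\phi=\dim U$, and $Y\mapsto Y\ot-$ is a tensor equivalence
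$$
\Rep(U_\phi)\simeq\Rep(D_\phi).
$$
Under this equivalence, the functor of restriction along $\rho$ is isomorphic to the functor of restriction along $\psi$. In the abelian case,
$$
\operatorname{rank}\rho=\dim H_\phi\cdot\dim\phi(B)/\dim B .
$$
\end{theorem}

\begin{proof}
Let $\mathcal E$ be the category of $U_\phi$-modules $Y$ with $Y\ot\M\subset\M$. It is closed under sums, subquotients and tensor products, so it is the representation category of a quotient Hopf algebra of $U_\phi$. By Lemma~\ref{induction} it contains all $W^\pm$, and by (F2) the tensor functor $\mathcal E\to\C^*$ is surjective. So (\ref{dimbound}) and (F1) give
$$
\dim U\ge\dim U_\phi\ge\FP\mathcal E\ge\FP\C^*=\dim U .
$$
Therefore $\mathcal E=\Rep(U_\phi)$, and $\mathcal E\to\C^*=\Rep(D_\phi)$ is an equivalence. The second claim is Lemma~\ref{induction} for $\alpha_+$.

The $\rho(D_\phi)$-modules are the subquotients of restrictions of $H_\phi$-modules. So they correspond to the $\psi(U_\phi)$-modules, and $\rho(D_\phi)$ is the endomorphism algebra of the functor $Y\mapsto F(Y\ot-)$ on $\Rep(\psi(U_\phi))$. In the abelian case all $M_i$ have the same dimension, whence $\dim F(Y\ot-)=|I|\dim Y$. An exact functor to vector spaces is represented by a projective object, so it is determined by its dimensions on simple objects. Thus our functor is the sum of $|I|$ copies of the forgetful functor, and $\dim\rho(D_\phi)=|I|^2\dim\psi(U_\phi)$. Since $\dim H_\phi=|I|^2\dim U$, Lemma~\ref{image} finishes the proof.
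\end{proof}

\subsection{The criterion of self-duality}

For a simple $A$-module $N$, regarded as a $B$-module, put $\nabla(N)=U_\phi\ot_BN$. We have $\nabla(N)/B^*_{<0}\nabla(N)=N$. By Nakayama's lemma, every proper submodule maps to zero in $N$. So $\nabla(N)$ has a unique simple quotient. A simple $U_\phi$-module $Y$ contains a simple $B$-submodule $N$, and is then the simple quotient of $\nabla(N)$. For $\phi=1$ all this applies to $U$.

\begin{lemma}
\label{simples}
{\rm (a)} Every simple $U_\phi$-module is a $\psi(U_\phi)$-module.

{\rm (b)} No proper tensor subcategory of $\C$ contains all simple objects.
\end{lemma}

\begin{proof}
(a) Let $Y$ be the simple quotient of $\nabla(N)$, and let $W=U$ be the regular module. Since $B$ is a Frobenius algebra, $N$ is a $B$-submodule of $W$. The submodule of $W^+$ that it generates is a non-zero quotient of $\nabla(N)$, so it maps onto $Y$.

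(b) Let $\mathcal D$ contain all simple objects, and let $\mathcal D'$ be its centralizer. Take a simple $Y\in\mathcal D'$ and a simple $B$-submodule $N\subset Y$. Every simple $A$-module $N'$ is a $B$-submodule of a simple $U$-module $Y'$. On $N\ot N'\subset Y\ot Y'$, the element $R_{21}R$ acts as $R^0_{21}R^0$, so the latter acts by $1$. Since $(A,R^0)$ is factorizable, $N$ is trivial, and hence so is $Y$.

In characteristic zero the unit object has no self-extensions \cite[Theorem 4.4.1]{EGNO}, so $\mathcal D'=\mathrm{Vec}$. Finally, $\FP\mathcal D\cdot\FP\mathcal D'=\FP\C$ for factorizable $\C$ \cite{Sh}, which gives $\mathcal D=\C$.
\end{proof}

\begin{theorem}
\label{selfdual}
For regular $\phi$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\phi$ is bijective;
\item[(ii)] $\rho:D_\phi\to H_\phi$ is an isomorphism;
\item[(iii)] $H_\phi$ is self-dual;
\item[(iv)] $\Rep(D_\phi)$ is tensor equivalent to $\Rep(U)$.
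\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{duality} and Lemma~\ref{image}, each of (i) and (ii) is equivalent to the bijectivity of $\psi$. Clearly (ii) implies (iii), and (iii) implies (iv). Suppose that $\phi$ is not bijective. Then $\Rep(\psi(U_\phi))$ is a proper tensor subcategory of $\Rep(U_\phi)\simeq\Rep(D_\phi)$, and it contains all simple objects by Lemma~\ref{simples}(a). So (iv) fails by Lemma~\ref{simples}(b).
\end{proof}

Taking $\phi=\id_z$ for a general $z\ne0$ in Example~\ref{doubles}, we get the following.

\begin{corollary}
Let $B'$ be a finite dimensional Hopf algebra graded by non-negative integers, with $B_0'$ semisimple. Then $\Z(\Rep(B'))$ is the representation category of a self-dual weak Hopf algebra whose $R$-matrix has maximal rank. If $B'_0$ is the group algebra of an abelian group, this weak Hopf algebra comes from a dynamical twist of the double of $B'$.
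\end{corollary}

\section{Dynamical twists for $U_q(\g)$ at roots of $1$}
\label{S5}

\subsection{Generalized Belavin-Drinfeld triples}
\label{S5.1}

Let $\g$ be a simple Lie algebra with simple roots $\Gamma=\{\alpha_1,\dots,\alpha_m\}$, root lattice $Q$, and $r$ positive roots with sum $2\delta$. Short roots have square length $2$. Let $q$ be a root of unity of odd order $\ell\ge3$, prime to the determinant of the Cartan matrix, and prime to $3$ in type $G_2$. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$.

Let $U=U_q(\g)$ be Lusztig's small quantum group \cite{L}, of dimension $\ell^{m+2r}$. It is generated by $E_i$, $F_i$ and the group $\T=\{K_\gamma\mid\gamma\in Q/\ell Q\}$. With $K_i=K_{\alpha_i}$ we have
$$
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad\Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i .
$$
We identify $X$ with $Q/\ell Q$, so that $K_\gamma$ acts on the weight $\mu$ by $q^{(\mu,\gamma)}$. The $R$-matrix is
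$$
R=\Bigl(1+\sum_i(q_i^{-1}-q_i)E_i\ot F_i+\cdots\Bigr)\Omega,
$$
where $\Omega$ acts on the weights $\mu\ot\nu$ by $q^{-(\mu,\nu)}$. The Hopf algebra $U$ is factorizable. The subalgebra $B$ generated by $\T$ and the $E_i$ is a Borel subalgebra, with $\deg E_i=1$, and $\fB$ is generated by the $E_i$.

A generalized Belavin-Drinfeld triple is a bijection $T:\Gamma_1\to\Gamma_2$ between subsets of $\Gamma$ which preserves inner products. Since $\Gamma_1$ and $\Gamma_2$ span direct summands of $X$, Witt's theorem over the local rings $\mathbb Z/p^a$ \cite[Section 4]{Kn} extends $T$ to an isometry of $X$. We fix any such extension. For non-zero parameters $\Lambda_i$ we get an admissible endomorphism $\phi=T\Lambda$:
$$
\phi(K_\gamma)=K_{T\gamma},\qquad
\phi(E_i)=\begin{cases}\Lambda_iE_{T(i)},&\alpha_i\in\Gamma_1,\\0,&\alpha_i\notin\Gamma_1.\end{cases}
$$

Let $\Gamma_3$ be the union of the cycles of $T$ in $\Gamma$. Let $\n_3\subset\g$ be the Lie algebra generated by the Chevalley generators $e_i$, $\alpha_i\in\Gamma_3$. For $x=(x_i)$, denote by $Tx$ its automorphism $e_i\mapsto x_ie_{T(i)}$.

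\begin{proposition}
\label{range}
The endomorphism $\phi=T\Lambda$ is regular if and only if
\begin{equation}
\label{det}
\det\bigl(1-T\Lambda^\ell\,|_{\n_3}\bigr)\ne0 .
\end{equation}
\end{proposition}

\begin{proof}
We have $S^{-2}=\Ad K_{2\delta}$. So the numbers $\tau(g)$ are the traces of the endomorphisms $E_i\mapsto x_iE_{T(i)}$ of $\fB$, where $x_i=\Lambda_iq^{(\gamma,\alpha_i)}$ and $\gamma\in X$. Only the $Q$-degrees fixed by $T$ contribute, and they are supported on $\Gamma_3$. We may therefore replace $\fB$ by the subalgebra $\fB_3$ generated by the $E_i$, $\alpha_i\in\Gamma_3$.

Let $\mathbf f\supset\fB_3$ be the corresponding algebra with divided powers, and let $\chi(x)$ be the trace of $Tx$ on $\mathbf f$, a formal power series. Each graded piece of $\mathbf f$ is a specialization of a free $\mathbb Z[v^{\pm1}]$-module on which $T$ has finite order. So its trace does not depend on $v$. Putting $v=1$ gives $\chi(x)=\det(1-Tx|_{\n_3})^{-1}$.

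By \cite[Section 8]{L}, $\mathbf f$ is free over $\fB_3$, and the Frobenius map $E_i^{(\ell)}\mapsto e_i$ identifies $\mathbf f\ot_{\fB_3}k$ with $U(\n_3)$. Hence $\chi(x)=\Tr(Tx|_{\fB_3})\,\chi(x^\ell)$, that is,
$$
\Tr(Tx|_{\fB_3})=\frac{\det(1-Tx^\ell|_{\n_3})}{\det(1-Tx|_{\n_3})}=\prod_O\frac{1-y_O^\ell}{1-y_O},\qquad y_O=\pm x^{\beta_O}.
$$
Here $O$ runs over the $T$-orbits of roots of $\n_3$, $\beta_O$ is the sum of the roots in $O$, and the sign is the scalar by which $T^{|O|}$ acts on their root spaces.

The product vanishes exactly when some $y_O$ is a non-trivial $\ell$th root of unity. Now $y_O^\ell$ does not depend on $\gamma$, so (\ref{det}) implies regularity by Corollary~\ref{abelian trace}. For the converse it suffices to see that $y_O$ does depend on $\gamma$. Distinct roots of $O$ have the same height, so their inner products are non-positive. For $\beta\in O$ we also have $|O|(\beta_O,\beta)=(\beta_O,\beta_O)>0$. Therefore $(\beta_O,\beta^\vee)\in\{1,2\}$, and $q^{(\beta,\beta_O)}\ne1$.
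\end{proof}

\subsection{Comparison with the ABRR equation}
\label{S5.2}

In this subsection we assume that $X=X^T\oplus(1-T)X$ and $T\delta=\delta$ in $X$. This holds for the extension of $T$ used in \cite[Section 5.2]{EN}. The two summands are orthogonal, and we write $\bar\mu$ for the component of $\mu$ in $X^T$.

Put $t=T^{-1}$. Let $s$ be the inverse of $1-t$ on $(1-T)X$, extended by zero on $X^T$. Let $\bar\Omega$ and $Z$ act on the weights $\mu\ot\nu$ by $q^{-(\bar\mu,\bar\nu)}$ and $q^{-(ts\mu,\nu)}$. These are the elements $\Omega_L$ and $Z$ of \cite{EN}.

We make the choices of Section~\ref{S3.3} as follows. For $\lambda\in X^T$, let $N_\lambda$ have a basis of vectors $n_\sigma$ of weight $\sigma$, where $\bar\sigma=\lambda$, and put
$$
L_\mu n_\sigma=q^{-(\mu,\lambda)}n_{\sigma+t\mu-\mu},\qquad
\theta_{\lambda,\nu}\,n_\sigma=q^{(s\sigma,\nu)+(\bar\nu,\bar\nu)/2}\,n_{\sigma-\nu}.
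$$
Direct substitution shows that $\theta_{\lambda,\nu}:N_{\lambda+\bar\nu}\to N_\lambda\ot k_\nu$ is $\K^0$-linear, and that
\begin{align}
\theta_{\lambda,\nu}\,\theta_{\lambda+\bar\nu,\mu}&=q^{-(s\mu,\nu)-(\bar\mu,\bar\nu)}\,\theta_{\lambda,\mu+\nu},\label{th1}\\
q^{-(t\mu,\sigma+2\delta)}L_\mu\,\theta_{\lambda,\nu+t\mu}\,n_\sigma&=q^{-(\bar\mu,\,2\lambda+2\delta+\bar\mu+\bar\nu)}\,\theta_{\lambda,\nu+\mu}\,n_\sigma.\label{th2}
\end{align}
For (\ref{th2}) one uses $(s\sigma,t\mu-\mu)=(\sigma,t\mu)-(\bar\sigma,\bar\mu)$.

\begin{proposition}
\label{abrr}
Let $\phi$ be regular and $J=J_\phi$. Then $J(\lambda)\in Z+B_{>0}\ot U$, and on vectors of weights $\mu\ot\nu$ we have
\begin{equation}
\label{ABRR}
(\Ad K_\kappa\circ\phi\ot\id)\bigl(RJ(\lambda)\bigr)=J(\lambda)\,\bar\Omega,\qquad\kappa=-2\lambda-2\delta-\bar\mu-\bar\nu .
\end{equation}
\end{proposition}

\begin{proof}
If $B_{>0}V=0$, then $(M\ot V)^\hw=M^\hw\ot V$. So (\ref{fusion}) and (\ref{th1}) show that $(\pi\ot\id)\Sigma=\Omega Z$, which is the first claim.

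Let $V$ be a $B$-module and $V'$ its pullback along $\phi$. For $M\in\Y(\phi,1)$, let $C$ multiply a vector in $M\ot V'$ of total weight $\sigma$, whose second factor has weight $\eta$, by $q^{-(\eta,\sigma+2\delta)}$. Using $(2\delta,\alpha_i)=(\alpha_i,\alpha_i)$, one finds
$$
\Delta^{op}(E_i)\,C=(1\ot K_i^2)\,C\,\Delta(E_i).
$$
By (\ref{Y2}), $L_{VM}$ carries the action of $\Delta^{op}(b)$ on $M\ot V'$ to the action of $\Delta(b)$ on $M\ot V$. So we get a map
$$
\Psi=L_{VM}\,C:(M\ot V')^\hw\to(M\ot V)^\hw,
$$
natural in $M$.

Let $v\in V$ and $w\in W$ have weights $\mu$ and $\nu$. Let $v'$ be $v$ regarded as a vector of $V'$, where it has weight $t\mu$. By Lemma~\ref{leading}, and by (\ref{th2}) with $(\lambda,\nu)$ replaced by $(\lambda+\bar\nu,0)$, we have on highest vectors
$$
\Psi\,\Phi^{v'}_{\lambda+\bar\nu}=q^{(\bar\mu,\kappa)-(\bar\mu,\bar\nu)}\,\Phi^v_{\lambda+\bar\nu}.
$$
Apply $\Phi^w_\lambda\ot\id$, move $\Psi$ to the left by naturality, and apply $p\ot\id\ot\id$. Since $p$ kills $B^*_{<0}M_\lambda$,
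$$
(p\ot\id\ot\id)\,L_{V,M_\lambda\ot W}=R_{VW}\,L^0_{VN_\lambda}\,(p\ot\id\ot\id).
$$
Now use (\ref{fusion}) on both sides, and (\ref{th2}) on each weight component of the vector $(\phi\ot\id)(\Sigma)(v\ot w)$. As $\Sigma$ preserves $\bar\mu+\bar\nu$, the result is
$$
R\,(K_\kappa\ot1)\,(\phi\ot\id)(\Sigma)\,(v\ot w)=\Sigma\,(K_\kappa\ot1)\,\bar\Omega\,(v\ot w).
$$
Substituting $\Sigma=RJ$ gives (\ref{ABRR}).
\end{proof}

The idempotent $P_\beta$ of \cite{EN} projects onto the weight $-\beta$, so the shifts $h^{(i)}$ there are by minus the weights. With $\lambda'=-\lambda-\delta$ we therefore have $\kappa=2\lambda'+h^{(1)}+h^{(2)}$, and (\ref{ABRR}) is the equation that defines the twist $\mathcal J_T(\lambda')$ of \cite{EN}.

Replace $\phi$ by $\phi_z$. The equation is triangular with respect to the degree of the first factor, and its diagonal block in degree $n>0$ has the form $1-z^n(\cdots)$. So for general $z$ it has only one solution in $Z+B_{>0}\ot U$. Also, $J_{\phi_z}$ is a rational function of $z$, with no pole when $\phi_z$ is regular, since the $\Phi^v_\lambda$ are then unique solutions of linear systems with polynomial coefficients. Hence $J_\phi$ extends the twist of \cite{EN}. It cannot be extended further:

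\begin{proposition}
\label{pole}
If $\phi$ is not regular, then $J_{\phi_z}$ has a pole at $z=1$.
\end{proposition}

\begin{proof}
The $N_\lambda$ are exactly the simple $\K^0$-modules on which all $K_\mu L_\mu$, $\mu\in X^T$, act trivially. These elements commute with $B$ by (\ref{Y2}). So the $M(N_\lambda)$ are the simple objects of $\M$, in some order. By Corollary~\ref{abelian trace}, $\tau_{N_\lambda}$ is the scalar $\tau(K_{-2\lambda})$, and $\tau(K_\gamma)$ depends only on $\bar\gamma$. Thus for some $N=N_\lambda$ this scalar, say $\tau(z)$, vanishes at $z=1$.

Apply (\ref{fusion}) with $M(N)$ as the source of $\Phi^w$. The highest vector $\zeta(n\ot v)$ of $M(N)\ot V$ has the component $g_0n\ot\zeta v$ in $N\ot V$. So the part of $\Sigma$ of degree $d$ in the first factor is given by $(p\ot\id)\Phi^w(g_0n)\ot\zeta v$. Take $n\neq0$ with $Ln=h\ot n$. Since $\Phi^w$ commutes with $L$, formula (\ref{top}) shows that
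$$
\tau(z)\;\zeta h\phi(g_0)^{-1}\ot(p\ot\id)\Phi^w(g_0n)
$$
is the component of degree $d$ of $R_{BW}L^0\,(p\ot\id)\Phi^w(\zeta n)$. The latter does not depend on $z$. By the triangular decomposition of $U$, it is non-zero if $W=U$ and $w\in A$ is a non-zero weight vector. So $\Sigma=RJ$ has a pole at $z=1$.
\end{proof}

For example, for $\g=\mathfrak{sl}_2$ and $T=\id$ the exact condition is $\Lambda^\ell\ne1$, whereas the genericity condition of \cite{EN} excludes $\Lambda^{n\ell}=1$ for all $0<n<\ell$.

\subsection{The dual for an arbitrary triple}

We return to an arbitrary isometric extension of $T$. Let $U_T$ be the Hopf algebra generated by $B$ and elements $F_j'$ which satisfy among themselves the same relations as the $F_j$, and also
\begin{gather*}
K_\gamma F'_jK_\gamma^{-1}=q^{-(T\gamma,\alpha_j)}F_j',\qquad
\Delta(F_j')=F_j'\ot K_{T^{-1}\alpha_j}^{-1}+1\ot F_j',\\
[E_i,F_j']=\begin{cases}(K_i-K_i^{-1})/(q_i-q_i^{-1}),&\alpha_i\in\Gamma_1,\ j=T(i),\\0,&\text{otherwise}.\end{cases}
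\end{gather*}
Let $r_1$ be the number of positive roots in the span of $\Gamma_1$.

\begin{theorem}
\label{main-uq}
For every generalized Belavin-Drinfeld triple and every $\Lambda$ satisfying {\rm(\ref{det})}, the dynamical twist $J=J_{T\Lambda}$ has the following properties:
\begin{enumerate}
\item[(a)] $\Rep(D_J)$ is tensor equivalent to $\Rep(U_T)$;
\item[(b)] $\operatorname{rank}\rho=\ell^{\,r_1-r}\dim H_J$;
\item[(c)] $H_J$ is self-dual if and only if $T$ is an automorphism of the Dynkin diagram, and then $\rho$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
The $R$-matrix identifies $B^*$ with the negative Borel subalgebra of $U$. So in $U_\phi$ we have $L=(\id\ot\iota)R$ for a Hopf algebra map $\iota$ from this subalgebra to $U_\phi$. The defining relation of $U_\phi$ says that $\iota(K_\gamma)=K_{T^{-1}\gamma}$. The part of (\ref{Y2}) of degree one in the first factor, for $b=E_i$, reads
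$$
\sum_j(q_j^{-1}-q_j)\,E_j\ot[E_i,\iota(F_j)]=\phi(E_i)\ot(K_i^{-1}-K_i).
$$
After rescaling the $\iota(F_j)$ we obtain a surjection $U_T\to U_\phi$. It is bijective, since $\dim U_T\le\dim U=\dim U_\phi$. Finally, $\dim\phi(B)=\ell^{m+r_1}$ and $\dim B=\ell^{m+r}$. It remains to apply Theorems~\ref{duality} and \ref{selfdual}.
\end{proof}

\begin{remark}
If $A=k\T$ and $|\T|$ is invertible in $k$, then Sections~\ref{S3} and \ref{S5.2}, Theorem~\ref{duality}, and the equivalence of (i) and (ii) in Theorem~\ref{selfdual} hold in any characteristic, with the same proofs.
\end{remark}

\subsection{Autoequivalences of $\Rep(U_q(\g))$}
\label{S5.4}

Let $\G$ be the group of braided autoequivalences of $\C$, and $G$ the adjoint group of $\g$. The following is proved in \cite[Sections 2.3, 3.1 and Theorem 5.4]{DEN} for all $\ell$ as in Section~\ref{S5.1}.
\begin{enumerate}
\item[(A1)] The only tensor subcategories of $\C$ are $\mathrm{Vec}$ and $\C$. The identity functor has no non-trivial tensor automorphisms. Every tensor autoequivalence is braided.
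\item[(A2)] $\G$ is an affine algebraic group, a quotient of the algebraic group of twisted automorphisms of $U$. It contains $G$, acting through the quantum Frobenius map as in \cite{AG}. A maximal torus of $G$ acts by the Hopf automorphisms $\Lambda$.
\end{enumerate}

If $T$ is a diagram automorphism, then $\phi=T\Lambda$ extends to $U$ by $F_i\mapsto\Lambda_i^{-1}F_{T(i)}$, and defines an element $[\phi]\in\G$. It also extends to the quantum group with divided powers, and induces $T\Lambda^\ell$ on $\g$ through the Frobenius map. So $[\phi]$ normalizes $G$ and acts on it by $T\Lambda^\ell$. In particular $\gamma(z)=[\id_z]$ is a one-parameter subgroup of $G$ which is regular and fixed by diagram automorphisms.

\begin{lemma}
\label{graded}
Every $g\in\G$ which commutes with $\gamma$ has the form $[T\Lambda]$.
\end{lemma}

\begin{proof}
The tensor isomorphisms $g\gamma(z)\cong\gamma(z)g$ are unique by (A1). Hence they are multiplicative in $z$ and depend algebraically on $z$. So $g$ lifts to a braided autoequivalence of the category of $\mathbb Z$-graded $U$-modules, commuting with shifts. There are finitely many simple graded modules up to shift, so $g$ changes the highest degree of a module by a bounded amount. Applying this to tensor powers, we see that $g$ preserves the highest degree. It preserves the lowest degree for the same reason.

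Consider the graded coalgebras in $\C$
$$
M_+=U\ot_Bk,\qquad M_-=U\Big/\sum_iUF_i=\bigoplus_{\lambda\in X}M_-(\lambda),
$$
where $M_-(\lambda)$ is the Verma module of lowest weight $\lambda$. The module $M_+$ is the projective cover of $k$ among modules in degrees $\le0$. The space of graded maps $M_+\to M_+\ot M_+$ is one-dimensional. Therefore $g(M_+)\cong M_+$ as coalgebras.

Among modules in degrees $\ge0$, the $M_-(\lambda)$ are the projective covers of the simple modules of lowest degree $0$. So $g(M_-(\lambda))\cong M_-(\sigma\lambda)$ for a permutation $\sigma$ of $X$. A non-zero graded map $M_-(\nu)\to M_-(\lambda)\ot M_-(\mu)$ exists only for $\nu=\lambda+\mu$, and it is then a multiple of the component $\Delta_{\lambda,\mu}$ of the coproduct. Thus $\sigma$ is additive, and $g(\Delta_{\lambda,\mu})=a(\lambda,\mu)\Delta_{\sigma\lambda,\sigma\mu}$ for a $2$-cocycle $a$ on $X$. Since $g$ is braided and $c\,\Delta_{\lambda,\mu}=q^{-(\lambda,\mu)}\Delta_{\mu,\lambda}$, we have
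$$
a(\lambda,\mu)/a(\mu,\lambda)=q^{(\sigma\lambda,\sigma\mu)-(\lambda,\mu)}.
$$
This bicharacter is alternating, symmetric and of odd order, hence trivial. So $a$ is a coboundary, and $g(M_-)\cong M_-$ as coalgebras.

The map $U\to M_+\ot M_-$, $u\mapsto u(1\ot1)$, is onto, since $B(1\ot1)=1\ot M_-$ generates the target. It is bijective by dimension. As $R(1\ot1)=1\ot1$, it is an isomorphism onto the braided tensor product of the two coalgebras. Hence $g(U)\cong U$ as graded coalgebras in $\C$. This coalgebra represents the forgetful tensor functor, so $g$ is induced by a graded Hopf algebra automorphism of $U$.

Such an automorphism sends skew-primitive elements of degree $\pm1$ to elements of the same kind. So it maps $K_i$ to $K_{T(i)}$, and $E_i$, $F_i$ to multiples of $E_{T(i)}$, $F_{T(i)}$, for some permutation $T$. This permutation preserves the numbers $q^{(\alpha_i,\alpha_j)}$, so by our assumptions on $\ell$ it is a diagram automorphism. The relation for $[E_i,F_i]$ shows that the automorphism is $T\Lambda$.
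\end{proof}

\begin{proposition}
\label{aut}
The identity component of $\G$ is $G$, and conjugation gives an isomorphism $\G\cong\Aut(\g)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{graded}, the centralizer of $\gamma$ in $\G$ has dimension at most $m$. So the $G$-module $\operatorname{Lie}(\G)/\g$ has no zero weight. A non-zero module over an adjoint group always has one, so $\operatorname{Lie}(\G)=\g$. After multiplication by an element of $G$, any $g\in\G$ acts on $G$ by a diagram automorphism. It then commutes with $\gamma$, and Lemma~\ref{graded} applies. Thus $\G$ is the union of the cosets $G[T]$, and the claim follows.
\end{proof}

\subsection{Classification of the self-dual weak Hopf algebras}

We recall some facts on invertible module categories; see \cite[Section 4]{DN} and \cite[Section 6]{SY}. A module category over a braided finite tensor category is invertible if $\alpha_\pm$ are equivalences. Comparing $\alpha_+$ with $\alpha_-$ then gives a braided autoequivalence $\partial(\M)$. In the factorizable case, $\partial$ is a bijection from classes of invertible module categories to classes of braided autoequivalences. It respects Deligne products, turns pullback into conjugation, and turns opposite categories into inverses. For $g\in\G$ we write $\M_g=\partial^{-1}(g)$.

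Let $g$ be a tensor autoequivalence of a finite tensor category $\mathcal A$. The twisted center $\Z_g(\mathcal A)$ consists of objects $M$ with multiplicative natural isomorphisms $g(V)\ot M\to M\ot V$. It is an invertible $\Z(\mathcal A)$-module category, and $\partial(\Z_g(\mathcal A))$ is the autoequivalence induced by $g$ or by $g^{-1}$, according to conventions; compare \cite[Section 5]{ENO2}. Indeed, $\Z_g(\mathcal A)$ is the category of bimodule functors from $\mathcal A$ to its twist by $g$. So its dual category is $\Z(\mathcal A)$, acting on the other side \cite[Section 7.12]{EGNO}, and the isomorphisms of Lemma~\ref{induction} compute $\alpha_\pm$. The choice between $g$ and $g^{-1}$ will not matter.

Call an element of $\Aut(\g)$ {\em regular semisimple} if it is semisimple and its fixed subalgebra contains no non-zero nilpotent elements. By \cite[Theorem 7.5]{St}, every semisimple element is conjugate to some $T\Lambda^\ell$. The opposite nilpotent subalgebras of $\g$ are dual to each other, so $T\Lambda^\ell$ is regular semisimple if and only if (\ref{det}) holds.

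\begin{proposition}
\label{ss}
The category $\M_g$ is semisimple if and only if $g$ is regular semisimple. If $\phi=T\Lambda$ is bijective and regular, then every indecomposable summand of $\Y(\phi,1)$ is equivalent to $\M_{[\phi]^{\pm1}}$, with a sign independent of $\phi$.
\end{proposition}

\begin{proof}
We have $\Z(\Rep(B))=\C\boxtimes\mathcal E$ for a factorizable fusion category $\mathcal E$ \cite[Theorem 4.1]{EG}. For bijective $\phi$, the category $\Y(\phi,1)$ is a twisted center of $\Rep(B)$. The corresponding autoequivalence of $\C\boxtimes\mathcal E$ preserves $\C$, where it is $[\phi]^{\pm1}$, and so it preserves the centralizer $\mathcal E$. Hence
$$
\Y(\phi,1)\simeq\M_{[\phi]^{\pm1}}\boxtimes\mathcal N
$$
for an invertible, and therefore semisimple, $\mathcal E$-module category $\mathcal N$. This proves the second claim. By Proposition~\ref{range}, it also proves the first one for semisimple $g$.

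Now let $g=g_sg_u$ be the Jordan decomposition of an element for which $\M_g$ is semisimple. We show that $\M_{g_s}$ is semisimple. Since $\Z(\C)=\C\boxtimes\C^{rev}$, for any $x\in\G$ the abelian category $\Z_x(\C)$ is equivalent to $\M_x\boxtimes\M_x^{op}$. If $x$ is represented by a twisted automorphism of $U$, then, as in Section~\ref{S3.1}, $\Z_x(\C)$ is the category of modules over an algebra with underlying space $U^*\ot U$. Its structure constants are regular functions of the twisted automorphism. This algebra is semisimple if and only if the discriminant of its trace form is non-zero.

It follows that the elements $x\in Gg$ for which $\M_x$ is not semisimple form a hypersurface, possibly empty. It is stable under conjugation by $G$. The Picard group of $G$ is finite, so this hypersurface is the zero set of a regular function $f$ on $Gg$. Invertible functions on $G$ are constant and $G$ has no characters, so $f$ is invariant under conjugation. The closure of the conjugacy class of $g$ contains $g_s$, whence $f(g_s)=f(g)\ne0$.

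So $\M_{g_s}$ is semisimple, and $g_s$ is regular semisimple by the first paragraph. The nilpotent element $\log g_u$ is fixed by $g_s$, so $g_u=1$.
\end{proof}

\begin{theorem}
\label{classification}
Let $\M$ be any indecomposable semisimple module category over $\Rep(U_q(\g))$, for example the one given by an arbitrary dynamical twist. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $H_\M$ is self-dual;
\item[(ii)] $\Rep(D_\M)$ is tensor equivalent to $\Rep(U_q(\g))$;
\item[(iii)] $\rho:D_\M\to H_\M$ is an isomorphism;
\item[(iv)] $H_\M\cong H_{T\Lambda}$ for an automorphism $T$ of the Dynkin diagram and parameters $\Lambda$ satisfying {\rm(\ref{det})}.
\end{enumerate}
The map $H_{T\Lambda}\mapsto T\Lambda^\ell$ is a bijection from the isomorphism classes of these weak Hopf algebras to the conjugacy classes of regular semisimple elements of $\Aut(\g)$.
\end{theorem}

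\begin{proof}
By Theorem~\ref{main-uq}, (iv) implies (i), and clearly (i) implies (ii). Assume (ii). The images of $\alpha_\pm$ generate tensor subcategories of $\C^*\simeq\C$, and by (F2) these are not both trivial. By (A1), one of $\alpha_\pm$ is surjective. It is an equivalence by (F1), so (iii) follows from (\ref{alpha}). This step is also in \cite{SY}.

If (iii) holds, then $\M$ is invertible by (\ref{alpha}), so $\M=\M_g$. By Proposition~\ref{ss}, $g$ is regular semisimple, and so is $g^{-1}$. Thus $\M$ is the pullback, along an autoequivalence of $\C$, of a summand of $\Y(T\Lambda,1)$ with $T$ and $\Lambda$ as in (iv).

Finally, two weak Hopf algebras $H_\M$ and $H_{\M'}$ are isomorphic exactly when $\M'$ is equivalent to a pullback of $\M$ along a tensor autoequivalence. This gives (iv). By (A1) and Proposition~\ref{aut}, for $\M_g$ and $\M_{g'}$ it means that $g$ and $g'$ are conjugate in $\Aut(\g)$, which gives the last statement.
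\end{proof}

\end{document}
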